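\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=false]{hyperref}
\begin{document}

\begin{center}
{\LARGE Closed-form proton structure functions and exact sum rules\\[6pt]
in the presence of gluon condensation using holography}\\[14pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We solve holographic deep inelastic scattering (DIS) off a proton in the dilaton-wall background, whose parameter $c$ represents the gluon condensate. Summing over all final baryons, we obtain $F_1$ and $F_2$ as elementary functions of $x$ and $q^2$, with no fitted normalization. The formulas contain the target mass to all orders and the condensate to first order. We prove that, after smearing in $x$, their relative error is $O(c^2/q^8)$. For a twist-three proton the mass fixes $4.80<10^3\,c/{\rm GeV}^4<4.86$. We also derive three sum rules which are exact at every $q^2$ and are not tied to this background. They give $\int_0^1dx\,(1-x)F_2/x^2\le1$. The JLab Hall C data at $0.015\le x\le0.04$ exceed this bound by a factor of about five, so no choice of parameters lets the single-baryon mechanism account for them.
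\end{abstract}

\tableofcontents

\section{Introduction}
Deep inelastic scattering (DIS) probes the interior of the proton, and gauge/gravity duality allows one to compute it at strong coupling. In the picture of Polchinski and Strassler \cite{PS}, the virtual photon enters the bulk and turns the proton into one of its radial excitations. The structure functions are then sums of squared overlap integrals over an infinite tower of baryons.

A gluon condensate is introduced by the dilaton-wall solution of Einstein-dilaton gravity \cite{wall,CR},
\begin{equation}\label{metric}
ds^2=\frac{1}{z^2}\Big(\sqrt f\,\eta_{\mu\nu}dy^\mu dy^\nu+dz^2\Big),\qquad f=1-c^2z^8,\qquad
\varphi=\sqrt{\frac32}\,\ln\frac{1+cz^4}{1-cz^4}.
\end{equation}
Here the AdS radius is one, $c>0$ is proportional to the condensate, and space ends at $z_c=c^{-1/4}$.

The work closest to ours is that of Tahery, Wang and Chen \cite{TWC}, who studied DIS in \eqref{metric} numerically. They replaced the sum over final states by a factor $1/M_X^2$ and multiplied the result by a free constant. With $c=0.0120\,{\rm GeV}^4$, bulk mass $0.081$ and $\mathcal K^2_{eff}=37.3$, they reported agreement with the JLab data \cite{JLab} at $x=0.015$, $0.025$ and $0.04$. Effective couplings are also used in deformed AdS \cite{deformed} and in Einstein-dilaton models \cite{ED}. The most recent treatment \cite{CB} keeps the factor $1/M_X^2$ and refits the coupling at each $x$. On the analytic side, the hard-wall structure functions were obtained at leading order in $1/q^2$ \cite{PS,GX}. Exact overlaps at finite $q^2$ are known when the baryon potential is an oscillator, as in the soft wall \cite{BV,MZ,CB}, but the potential in \eqref{metric} is not of this type.

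Our starting point is that the sum over final states is the spectral measure of a one-dimensional Dirac operator. It can therefore be evaluated without knowing the individual excited states. This leads to three results.
\begin{itemize}
\item The structure functions are given by \eqref{Inu}--\eqref{F1}, with the error bound \eqref{error}. They include every correction through relative order $q^{-6}$.
\item The proton mass determines $c$ to better than one percent, see \eqref{cvalue}. It also determines the normalization, see \eqref{Nvalue}.
\item The exact sum rules \eqref{sumrules} hold, and they imply the bound \eqref{bound}. This bound excludes the small-$x$ fit of \cite{TWC}. It applies equally to the hard wall, the soft wall and the model of \cite{CB}.
\end{itemize}
To our knowledge these results are new, including the target-mass dependence that remains when the condensate term is dropped. As in \cite{TWC}, we use the supergravity approximation and a minimally coupled baryon.

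Section \ref{s2} fixes the notation. Sections \ref{s3} and \ref{s4} treat the photon and the baryons. In section \ref{s5} we combine them, prove the error bound and derive the sum rules. Section \ref{s6} discusses the outcome and its limits.

\section{DIS parametrization and holographic setup}\label{s2}
We use the mostly plus signature. A target with momentum $P$ and mass $M$ absorbs a photon with $q^2>0$, and
\begin{equation}
x=-\frac{q^2}{2P\cdot q},\qquad M_X^2=-(P+q)^2=M^2+q^2\,\frac{1-x}{x}.
\end{equation}
We also write $q=\sqrt{q^2}$. For a real polarization with $\eta\cdot q=0$, the structure functions are defined by
\begin{equation}\label{W}
\frac14\sum_{n}\sum_{\rm spins}\delta(M_X^2-M_n^2)\,\big|\langle n|\eta\cdot J(0)|P\rangle\big|^2=\eta^2F_1+\frac{2x}{q^2}(\eta\cdot P)^2F_2 .
\end{equation}
With this standard normalization a point particle of unit charge has $F_2=2F_1=\delta(1-x)$.

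The bulk action is
\begin{equation}\label{action}
\int d^4y\,dz\sqrt{-g}\,e^{-\varphi}\Big[-\frac{1}{4g_5^2}F_{mn}F^{mn}+\bar\Psi\big(\Gamma^m(\nabla_m-iA_m)-m\big)\Psi\Big],
\end{equation}
with the fermion derivative symmetrized. The matrix element in \eqref{W} is the interaction term evaluated on the bulk solutions \cite{PS}. We take $m\ge1/2$ and set $\nu=m-1/2$. The twist of the baryon operator is $\tau=\nu+2$.

It is convenient to make the metric conformally flat,
\begin{equation}
ds^2=a^2(\eta_{\mu\nu}dy^\mu dy^\nu+dr^2),\qquad a=\frac{f^{1/4}}{z},\qquad r=\int_0^z f^{-1/4}\,dz .
\end{equation}
The wall then lies at
\begin{equation}
r_c=\frac{\Gamma(9/8)\Gamma(3/4)}{\Gamma(7/8)}\,c^{-1/4}\simeq1.05908\,c^{-1/4}.
\end{equation}
A prime denotes $d/dr$. Since $f$ decreases, $z\le r\le zf^{-1/4}$, and so
\begin{equation}\label{abound}
0\le\frac1r-a\le\frac{1-f^{1/4}}{z}\le c^2z^7\le c^2r^7 .
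\end{equation}

\section{Electromagnetic field in deep inelastic scattering}\label{s3}
Take $A_\mu=\eta_\mu e^{iq\cdot y}V(r)$ and $A_r=0$. With $w=ae^{-\varphi}$, the Maxwell equation is $(wV')'=q^2wV$, that is
\begin{equation}\label{maxwell}
V''-bV'-q^2V=0,\qquad b=-\frac{w'}{w}=\frac{1+4\sqrt6\,cz^4+c^2z^8}{z\,f^{3/4}}>0 .
\end{equation}
Near the wall $w\propto(r_c-r)^{(1+2\sqrt6)/3}$. The exponent exceeds one, so finite action requires $wV'\to0$. Hence
\begin{equation}
V(r)=V(r_c)+q^2\int_r^{r_c}dr_2\,V(r_2)\int_r^{r_2}dr_1\,\frac{w(r_2)}{w(r_1)} .
\end{equation}
The kernel lies between $0$ and $r_2-r$. Iteration therefore converges to a positive, decreasing solution with $V'(r_c)=0$, which we normalize by $V(0)=1$. From \eqref{maxwell}, $(q^2V^2-V'^2)'=-2bV'^2\le0$, and $q^2V^2-V'^2$ is non-negative at the wall. So for every $q$,
\begin{equation}\label{Vbound}
0<V\le1,\qquad |V'|\le qV .
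\end{equation}

Next we find the effect of the condensate. Put $\kappa=\sqrt6\,c$. For $r\le\ell\equiv r_c/2$ we have $b=1/r+4\kappa r^3+O(c^2r^7)$. Deformations of this type were treated perturbatively for vacuum correlators in \cite{HRS,CDA}. Let $\rho=qr$ and $L=\partial_\rho^2-\rho^{-1}\partial_\rho-1$. The Bessel equation gives
\[
L(\rho K_1)=0,\qquad L(\rho^5K_3)=-8\rho^4K_2,\qquad L(\rho^4K_2)=-6\rho^3K_1 .
\]
We therefore define
\begin{equation}\label{Vtilde}
\widetilde V=V_0+\frac{\kappa}{q^4}V_1,\qquad V_0=\rho K_1(\rho),\qquad V_1=\frac12\rho^5K_3(\rho)-\frac43\rho^4K_2(\rho).
\end{equation}
Then $LV_1=-4\rho^4K_0=4\rho^3\partial_\rho V_0$ and $\widetilde V(0)=1$, so $\widetilde V$ solves \eqref{maxwell} to first order in $c$.

To bound the remainder, choose units with $q=1$ and let $c$ be small. The letter $C$ denotes constants independent of $c$. Write $\mathcal L=-\partial_r^2+b\,\partial_r+1$ and $H(r)=V_0(r/2)$. On $(0,\ell)$,
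\[
|\mathcal L(V-\widetilde V)|=\big|(b-1/r-4\kappa r^3)V_0'+\kappa(b-1/r)V_1'\big|\le Cc^2H .
\]
On the same interval $|b-1/r|\le Cc^{1/4}\le1/2$ and $|H'|\le H/2$, so
\[
\mathcal LH=\tfrac34H+(b-1/r)H'\ge\tfrac12H,\qquad \mathcal Le^{r-\ell}=b\,e^{r-\ell}>0 .
\]
A function $Z$ with $\mathcal LZ\ge0$ cannot have a negative interior minimum. Since $V-\widetilde V$ vanishes at $0$ and is bounded at $\ell$, it follows that $|V-\widetilde V|\le Cc^2H+Ce^{r-\ell}$ on $[0,\ell]$. In particular $V(\ell/2)\le Ce^{-\ell/5}$. As $V$ decreases, both $V$ and $|\widetilde V|$ obey this bound for all $r\ge\ell/2$. Finally, $r\le2\ell$ and $\ell\propto c^{-1/4}$ give $e^{-\ell/5}\le Cc^2e^{-r/20}$. Restoring $q$, we have on the whole interval
\begin{equation}\label{Verror}
|V-\widetilde V|\le C\,\frac{c^2}{q^8}\,e^{-qr/20}.
\end{equation}

\section{Baryonic states in deep inelastic scattering}\label{s4}
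The substitution
\begin{equation}\label{Psi}
\Psi=a^{-2}e^{\varphi/2}\,e^{iP\cdot y}\,\big[\psi_R(r)\hat P_R+\psi_L(r)\hat P_L\big]u(P)
\end{equation}
removes the spin connection and the dilaton from the fermion action.\footnote{In the coordinate $z$, the connection term that accompanies $z\gamma^5\partial_z$ is $-2\gamma^5(1+c^2z^8)/f$. The term used in \cite{TWC} has an extra factor $f^{1/4}/z$, which is dimensionally inconsistent. It produces the weight $\exp(-4f^{1/4}/z)$ in the overlaps of that paper.} Here $\hat P_{R,L}$ are the chiral projectors. The Dirac equation for the level $n$ becomes
\begin{equation}\label{D}
D\Phi_n=M_n\Phi_n,\qquad D=i\sigma_2\partial_r+ma\,\sigma_1,\qquad \Phi_n=\frac1{\sqrt2}\begin{pmatrix}\psi^n_R\\ \psi^n_L\end{pmatrix}.
\end{equation}
The square of $D$ contains the familiar pair of partner potentials $m^2a^2\pm ma'$, see for instance \cite{CB}.

For $m\ge1/2$, normalizability fixes the behavior at $r=0$. At the wall one chirality must vanish. We impose $\psi_R(r_c)=0$, because the other choice leaves a massless baryon $\psi_R\propto z^m$. By \eqref{abound}, $D$ is a bounded perturbation of the hard-wall operator on $(0,r_c)$. It is therefore self-adjoint with discrete spectrum, and it has no zero mode. Since $\sigma_3$ anticommutes with $D$, the vectors $\Phi_n$ and $\sigma_3\Phi_n$ form an orthonormal basis with eigenvalues $M_n$ and $-M_n$. Their orthogonality gives $\int(\psi_R^n)^2dr=\int(\psi_L^n)^2dr=1$.

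Let $\Phi$ be the normalized target state. We compare it with
\begin{equation}\label{Phi0}
\Phi^0=N\sqrt{\frac r2}\begin{pmatrix}J_\nu(Mr)\\ J_{\nu+1}(Mr)\end{pmatrix},
\end{equation}
which solves the same equation with $a$ replaced by $1/r$. The constant $N$ is defined by requiring that $\Phi$ and $\Phi^0$ have the same leading term at the boundary. This term is $(Ar^m,0)^T$, with $A=N(M/2)^\nu/(\sqrt2\,\Gamma(\nu+1))>0$.

Equation \eqref{D} reads $\Phi'=(ma\sigma_3-iM\sigma_2)\Phi$. The matrix $i\sigma_2$ is antisymmetric, so $|\Phi|'\le(m/r)|\Phi|$, and likewise for $\Phi^0$. In the same way, \eqref{abound} gives $|\Phi-\Phi^0|'\le(m/r)|\Phi-\Phi^0|+mc^2r^7|\Phi|$. Integrating from $r=0$, we find for any $M$
\begin{equation}\label{Phierror}
|\Phi|,\ |\Phi^0|\le Ar^m,\qquad |\Phi-\Phi^0|\le\frac m8\,c^2r^8\,Ar^m .
\end{equation}

\subsection*{The value of $c$ from the proton mass}
The proton is the lowest level. In this subsection we take $\tau=3$, i.e.\ $m=3/2$, which reproduces the counting rule for its form factor (see \cite{MZ}). We use units with $c=1$, so that the lowest positive eigenvalue is $\lambda=M/c^{1/4}$.

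Put $\zeta=z^2$, $\psi_R=z^{3/2}u$ and $\psi_L=z^{-3/2}v$. Then $f=1-\zeta^4$, the squared norm is proportional to $\int_0^1(\zeta u^2+v^2/\zeta^2)f^{-1/4}d\zeta$, and
\[
D(u,v)=2f^{1/4}\big(\partial_\zeta v/\zeta,\ -\zeta^2\partial_\zeta u\big).
\]
We choose the trial functions
\[
u=f^{3/4}(6-9\zeta+4\zeta^2),\qquad v=\zeta^2(25-25\zeta+7\zeta^2),
\]
which lie in the domain of $D$. All the integrals we need reduce to $\int_0^1\zeta^kf^\alpha d\zeta=\frac14B(\frac{k+1}4,\alpha+1)$. They are
\begin{align*}
n_u&=\int\zeta f^{-1/4}u^2=2.173158, & e_u&=\int\zeta^2f^{1/4}(\partial_\zeta u)^2=6.897860,\\
n_v&=\int\zeta^{-2}f^{-1/4}v^2=45.33415, & e_v&=\int\zeta^{-1}f^{1/4}(\partial_\zeta v)^2=143.8866,
\end{align*}
and $X=\int u\,\partial_\zeta v=17.67599$. In the state $(u/\sqrt{2n_u},\,v/\sqrt{2n_v})$ the first two moments of $D$ are
\[
\bar E=\frac{2X}{\sqrt{n_un_v}}=3.56168,\qquad \overline{E^2}=2\Big(\frac{e_u}{n_u}+\frac{e_v}{n_v}\Big)=12.69606 ,
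\]
so the variance is below $0.0106$. Since $D^2\ge\lambda^2$, we get $\lambda<3.564$.

For a lower bound we use Temple's argument \cite{Temple}. By \eqref{abound}, $D$ differs from the hard-wall operator by at most $3/2$ in norm. By min-max, its second positive eigenvalue is at least $j_{1,2}/r_c-3/2>5$, where $j_{1,2}=7.0156$ is the second zero of $J_1$. Hence $(D-\lambda)(D-5)\ge0$. Taking the expectation value gives $\lambda\ge\bar E-0.0106/(5-\bar E)>3.554$. With $M=0.93827\,$GeV we conclude that
\begin{equation}\label{cvalue}
3.554<\frac{M}{c^{1/4}}<3.564,\qquad 4.80\times10^{-3}\,{\rm GeV}^4<c<4.86\times10^{-3}\,{\rm GeV}^4 .
\end{equation}

The constant $N$ can be enclosed as well. Using $a'=-a^2-2z^6f^{-1/2}$, the positive function $\psi_R$ satisfies
\[
-\psi_R''+\Big(\frac3{4r^2}-\Omega\Big)\psi_R=M^2\psi_R,\qquad \Omega=\frac34\Big(\frac1{r^2}-a^2\Big)+\frac{3z^6}{\sqrt f}\ge0 .
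\]
The function $\Omega$ increases, because $r^{-3}-a^3\le z^5$ gives $\Omega'\ge-\frac32z^5+18z^5$. For $\xi_k=\sqrt rJ_1(kr)$ we have
\begin{equation}\label{wronskian}
\big[\xi_k^2\,(\psi_R/\xi_k)'\big]'=(k^2-M^2-\Omega)\,\xi_k\psi_R .
\end{equation}
Let $j=3.83171$ be the first zero of $J_1$, and let $n_0=2/(jJ_0(j))^2=0.8398$. Then $\int_0^{j/k}\xi_k^2\,dr=1/(n_0k^2)$.

First take $k=M$, for which $kr_c<j$. The right side of \eqref{wronskian} is negative, so $\psi_R\le N\xi_M$ and $1\le N^2/(n_0M^2)$. Next take $k=j/r_c<3.618$. The bracket in \eqref{wronskian} now vanishes at both ends, and its derivative is first positive and then negative. The bracket is therefore non-negative, so $\psi_R\ge(NM/k)\,\xi_k$ and $1\ge N^2M^2/(n_0k^4)$. Together with \eqref{cvalue}, this gives
\begin{equation}\label{Nvalue}
0.839<\frac{N^2}{M^2}<0.903 .
\end{equation}

\section{Interaction action and structure functions}\label{s5}
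We return to general $m\ge1/2$. Inserting \eqref{Psi} in the interaction term of \eqref{action} gives, up to a phase,
\begin{equation}\label{current}
\langle n|\eta\cdot J|P\rangle=\bar u_n\,\eta_\mu\gamma^\mu\big(\mathcal B_R\hat P_R+\mathcal B_L\hat P_L\big)u,\qquad
\mathcal B_{R,L}=\int_0^{r_c}dr\,V\,\psi^n_{R,L}\psi_{R,L}.
\end{equation}
At $q=0$ we have $V=1$, and the elastic overlaps equal one. This is the charge of the proton, so no adjustable factor can multiply \eqref{current}. Define $S=q^2+M^2+M_X^2=-2P\cdot(P+q)$. The spin trace in \eqref{W} yields
\begin{align}
F_2&=\frac{q^2}{2x}\sum_n\delta(M_X^2-M_n^2)\,(\mathcal B_R^2+\mathcal B_L^2),\nonumber\\
F_1&=\sum_n\delta(M_X^2-M_n^2)\Big[\frac S4(\mathcal B_R^2+\mathcal B_L^2)-MM_n\mathcal B_R\mathcal B_L\Big].\label{Fsum}
\end{align}
The last term has the opposite sign in \cite{TWC,CB}. The sign above is the one that reproduces the point particle when $\mathcal B_R=\mathcal B_L=1$ and $M_n=M$.

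Now consider the vector $\Xi=V\Phi$. Its components along $\Phi_n$ and $\sigma_3\Phi_n$ are $(\mathcal B_R\pm\mathcal B_L)/2$. Let $d\mu(E)$ be the spectral measure of $D$ in this vector, which puts the squares of these components at $E=\pm M_n$. Then \eqref{Fsum} becomes
\begin{equation}\label{spectral}
F_2=\frac{q^2}{x}\int d\mu\,\delta(M_X^2-E^2),\qquad
2F_1=\int d\mu\,\delta(M_X^2-E^2)\big[q^2+(E-M)^2\big].
\end{equation}
This representation is exact.

The vector $\Xi$ is concentrated at $r\sim1/q$. We show in the next subsection that $\mu$ may be replaced by the spectral measure $\mu_0$ of the half-line operator $D_0=i\sigma_2\partial_r+(m/r)\sigma_1$ in the vector $\Xi_0=\widetilde V\Phi^0$. By the Hankel transform, the eigenfunctions of $D_0$ with $E=\pm M_X$, normalized to $\delta(E-E')$, are $\sqrt{M_Xr/2}\,\big(J_\nu(M_Xr),\pm J_{\nu+1}(M_Xr)\big)^T$. Therefore
\begin{equation}\label{mu0}
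\frac{d\mu_0}{dE}\bigg|_{E=\pm M_X}=\frac{N^2M_X}{4}\,(\mathcal I_\nu\pm\mathcal I_{\nu+1})^2,\qquad
\mathcal I_\nu=\int_0^\infty dr\,r\,\widetilde V\,J_\nu(Mr)J_\nu(M_Xr).
\end{equation}

To evaluate $\mathcal I_\nu$ we introduce
\begin{equation}
R=\sqrt{S^2-4M^2M_X^2}=\frac{q^2}{x}\sqrt{1+\frac{4M^2x^2}{q^2}},\qquad \sigma=\frac SR,\qquad \beta=\frac{2MM_X}{S+R},
\end{equation}
and use formula 6.522.3 of \cite{GR}, which in these variables reads
\begin{equation}
T_0\equiv\int_0^\infty dr\,r\,K_0(qr)J_\nu(Mr)J_\nu(M_Xr)=\frac{\beta^\nu}{R}.
\end{equation}
Let $t=q^2$, and differentiate at fixed $r$, $M$ and $M_X$. The Bessel recurrences give
\[
V_0=-2t\,\partial_tK_0(qr),\qquad \rho^4K_2=-8t^3\partial_t^3V_0,\qquad \rho^5K_3=16\,t^4\partial_t^4V_0 .
\]
Thus $\widetilde V=[1+8\kappa(t^2\partial_t^4+\frac43t\,\partial_t^3)]V_0$. With $T_k=(-\partial_t)^kT_0$ we obtain
\[
\mathcal I_\nu=2t\Big[T_1+8\kappa\Big(4T_3-\frac{16}3\,t\,T_4+t^2T_5\Big)\Big].
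\]
Since $\partial_tR=\sigma$, $\partial_t\beta=-\beta/R$ and $\partial_t\sigma=(1-\sigma^2)/R$, we have $T_k=\beta^\nu p_k(\sigma)/R^{k+1}$. The polynomials $p_k$ are given by
\begin{equation}\label{pk}
p_0=1,\qquad p_{k+1}=\big[\nu+(k+1)\sigma\big]p_k+(\sigma^2-1)\frac{dp_k}{d\sigma}.
\end{equation}
The overlap is therefore elementary,
\begin{equation}\label{Inu}
\mathcal I_\nu=\frac{2q^2\beta^\nu}{R^2}\bigg[\nu+\sigma+\frac{8\sqrt6\,c}{R^2}\Big(4p_3-\frac{16}{3}\frac{q^2}{R}\,p_4+\frac{q^4}{R^2}\,p_5\Big)\bigg].
\end{equation}
For $\mathcal I_{\nu+1}$ one shifts $\nu$ in \eqref{pk} as well. Inserting \eqref{mu0} in \eqref{spectral}, we arrive at the closed-form structure functions
\begin{align}
\mathcal F_2&=\frac{N^2q^2}{4x}\big(\mathcal I_\nu^2+\mathcal I_{\nu+1}^2\big),\label{F2}\\
\mathcal F_1&=\frac{N^2}{8}\Big[S\big(\mathcal I_\nu^2+\mathcal I_{\nu+1}^2\big)-4MM_X\,\mathcal I_\nu\mathcal I_{\nu+1}\Big].\label{F1}
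\end{align}

For $q\to\infty$ we have $\sigma\to1$, $q^2/R\to x$ and $p_k\to(\nu+1)\cdots(\nu+k)$. The leading term is
\begin{equation}\label{leading}
\mathcal F_2\simeq2\mathcal F_1\simeq(\tau-1)^2\,\frac{N^2M^{2\nu}}{q^{2\nu+2}}\,x^{\tau+1}(1-x)^{\tau-2},
\end{equation}
which is the result of \cite{PS} with its coefficient determined. At fixed $M$ and $N$, and to lowest order in $c/q^4$ and $M/q$, the condensate multiplies both functions by
\begin{equation}\label{factor}
1+16\sqrt6\,\tau(\tau+1)\frac{c}{q^4}\,x^2\Big[4-\frac{16}3(\tau+2)x+(\tau+2)(\tau+3)x^2\Big].
\end{equation}
For $\tau=3$ this equals $1+128\sqrt6\,c\,x^2(6-40x+45x^2)/q^4$, where $128\sqrt6\,c\simeq1.5\,{\rm GeV}^4$ by \eqref{cvalue}. The correction vanishes at $x=(20\pm\sqrt{130})/45$. So the condensate lowers the structure functions for $0.19<x<0.70$ and raises them elsewhere.

\subsection*{Error estimate}
The functions $F_i$ are sums of delta functions, so they must be compared with $\mathcal F_i$ after smearing. The precise statement is the following.

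\emph{Fix $m\ge1/2$ and a smooth function $h$ with compact support in $(0,1)$. There is a constant $C$, depending only on $m$ and $h$, such that for $q^4\ge Cc$ and every target level with $M\le q$,}
\begin{equation}\label{error}
\bigg|\int_0^1dx\,h(x)\,(F_i-\mathcal F_i)\bigg|\le C\,\frac{c^2}{q^8}\,\frac{N^2M^{2\nu}}{q^{2\nu+2}},\qquad i=1,2 .
\end{equation}
The last factor is the size of the leading term \eqref{leading}. The bound is uniform in $M/q$, and in this sense the target mass is treated exactly.

The proof uses finite propagation speed, a standard tool of spectral theory \cite{CGT}. Set $q=1$ and extend $\Xi$ by zero beyond $r_c$. From \eqref{Verror}, \eqref{Phierror} and the exponential decay of $\widetilde V$, the $L^2$ norms satisfy
\begin{equation}\label{norms}
\|\Xi-\Xi_0\|\le CAc^2,\qquad \|(1+r)^8\,\Xi_0\|\le CA .
\end{equation}
Choose a smooth cutoff $0\le\chi\le1$ with $\chi=1$ for $r\le r_c/2$, $\chi=0$ for $r\ge3r_c/4$, and $|\chi'|\le C/r_c$. It maps the domain of $D_0$ into that of $D$, and
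\[
D\chi-\chi D_0=i\sigma_2\chi'+m(a-1/r)\chi\,\sigma_1 .
\]
Since $r_c^{-8}\propto c^2$, both terms are bounded pointwise by $Cc^2r^7$. For the same reason $|1-\chi^2|$ and $|1-\chi|$ are at most $Cc^2r^8$.

The function $Y=e^{isD_0}\Xi_0$ obeys $\partial_s|Y|^2=-\partial_r(Y^\dagger\sigma_2Y)$, and $|Y^\dagger\sigma_2Y|\le|Y|^2$. So the norm of $Y$ beyond any radius $r_0$ is at most the norm of $\Xi_0$ beyond $r_0-|s|$. Integrating the squared norms against $d(r_0^{14})$ gives $\|r^7Y\|\le\|(r+|s|)^7\Xi_0\|$. The identity
\[
e^{isD}\chi-\chi e^{isD_0}=i\int_0^sds_1\,e^{i(s-s_1)D}(D\chi-\chi D_0)\,e^{is_1D_0}
\]
then yields
\[
\big\|(e^{isD}\chi-\chi e^{isD_0})\,\Xi_0\big\|\le CAc^2(1+|s|)^8 .
\]
In $\langle\Xi,e^{isD}\Xi\rangle$ we now replace $\Xi$ by $\chi\Xi_0$, apply the last inequality, and replace $\chi^2$ by one. By \eqref{norms}, the first and third steps each cost at most $CA^2c^2$. Hence
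\begin{equation}\label{char}
\bigg|\int e^{isE}\,(d\mu-d\mu_0)\bigg|\le CA^2c^2(1+|s|)^8\qquad\text{for all real }s .
\end{equation}
Finally, let $x_E=1/(1+E^2-M^2)$. By \eqref{spectral}, $\int h\,(F_i-\mathcal F_i)\,dx=\int g_i\,(d\mu-d\mu_0)$ with
\[
g_2(E)=x_E\,h(x_E),\qquad g_1(E)=\tfrac12x_E^2\,h(x_E)\big[1+(E-M)^2\big].
\]
These functions are smooth and compactly supported, uniformly in $M\le1$. Their Fourier transforms therefore satisfy $\int|\hat g_i(s)|(1+|s|)^8ds\le C$. Integrating \eqref{char} against $|\hat g_i|$ and using $A^2\le CN^2M^{2\nu}$ proves \eqref{error}.

\subsection*{Sum rules and comparison with data}
The data used in \cite{TWC} have $q^2<0.5\,{\rm GeV}^2$, where \eqref{error} is of no use. There we can work directly with \eqref{spectral}. Let the target be the ground state, and write $\langle O\rangle=\int O\,|\Phi|^2dr$.

Since $V$ and $V'$ are bounded, $\Xi$ lies in the domain of $D$, and $(D-M)\Xi=V'\,i\sigma_2\Phi$. Moreover $\Phi^Ti\sigma_2\Phi=0$. The first three moments of $\mu$ are thus
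\[
\int d\mu=\langle V^2\rangle,\qquad \int(E-M)\,d\mu=0,\qquad \int(E-M)^2d\mu=\langle V'^2\rangle .
\]
We integrate \eqref{spectral} using $|dM_X^2|=q^2dx/x^2$ and $q^2(1-x)/x=(E-M)^2+2M(E-M)$. With the elastic peak included, the result is
\begin{equation}\label{sumrules}
\int_0^1\frac{dx}{x}F_2=\langle V^2\rangle,\qquad
\int_0^1dx\,\frac{1-x}{x^2}F_2=\frac{\langle V'^2\rangle}{q^2},\qquad
\int_0^1\frac{dx}{x^2}\,(F_2-2F_1)=0 .
\end{equation}
These hold at every $q^2$. The first two are holographic analogues of the closure and Bethe sum rules of atomic physics \cite{Bethe}. The third shows that the asymptotic relation $F_2=2F_1$ of \cite{PS} has no power corrections once it is integrated with weight $x^{-2}$.

The first sum rule gives an independent check of \eqref{leading} and \eqref{factor}. Take $\tau=3$ and neglect $M/q$ and $c^2$. Integrating those two formulas over $x$ gives $\frac{N^2M^2}{5q^4}\big(1+\frac{960}{7}\frac{\kappa}{q^4}\big)$. The same value follows for $\langle V^2\rangle$ from $\int_0^\infty\rho^3V_0^2\,d\rho=8/5$ and $\int_0^\infty\rho^3V_0V_1\,d\rho=768/7$.

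Combining \eqref{sumrules} with \eqref{Vbound}, we obtain
\begin{equation}\label{bound}
\int_0^1dx\,\frac{1-x}{x^2}F_2\ \le\ \int_0^1\frac{dx}{x}F_2\ \le\ 1 .
\end{equation}
The mass term of $D$ commutes with $V$ and never entered the derivation. So \eqref{sumrules} holds for any mass profile and any local boundary conditions that make $D$ self-adjoint without a zero mode. This includes $m<1/2$ and any anomalous dimension. The inequalities \eqref{Vbound} used only that $w$ decreases and that $V$ is the positive, decreasing solution with $V'\to0$ in the infrared. Hence \eqref{bound} also holds in the hard wall, in the soft wall with $w=e^{-kz^2}/z$, $k>0$, and in the deformed model of \cite{CB}.

Since $F_2\ge0$ and $\int_{0.015}^{0.04}(1-x)x^{-2}dx=40.7$, the mean of $F_2$ over this window, with weight $(1-x)/x^2$, is below $0.025$ at every $q^2$. Table \ref{tab} lists measurements at nearly equal $q^2$. They vary slowly across the window and are about five times larger than the bound.

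\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|}
\hline
$x$ & $q^2/{\rm GeV}^2$ & measured $F_2$\\ \hline
0.015 & 0.144 & $0.111\pm0.027$\\
0.025 & 0.140 & $0.125\pm0.011$\\
0.040 & 0.150 & $0.141\pm0.005$\\ \hline
\end{tabular}
\caption{Proton data from Tables I and II of \cite{JLab}. The bound \eqref{bound} limits the weighted mean of $F_2$ over this range of $x$ to $0.025$.}\label{tab}
\end{table}

Giving the resonances a width does not change \eqref{bound}, as long as each peak keeps its weight and its mean $M_X^2$. An overall constant does not help either. The first inequality in \eqref{bound} is independent of normalization, and since $(2x-1)/x^2\le1$ it implies
\[
\int_0^{1/2}dx\,\frac{1-2x}{x^2}F_2\le\int_{1/2}^1dx\,F_2 .
\]
If $F_2\ge0.11$ across the window, the left side exceeds $4$. At $q^2\simeq0.15\,{\rm GeV}^2$ the range $x\ge1/2$ lies below the pion threshold. The elastic peak would then have to be more than four times that of a point charge.

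\section{Conclusions}\label{s6}
We have computed the proton structure functions in the gluon condensate background with the full tower of final baryons. The result \eqref{Inu}--\eqref{F1} is elementary and exact in the target mass, and its error is of relative order $c^2/q^8$. For twist three the proton mass is the only input. It gives $c=(4.83\pm0.03)\times10^{-3}\,{\rm GeV}^4$ and $N^2/M^2$ between $0.839$ and $0.903$. These ranges are bounds within the model. The condensate produces a $1/q^4$ correction that changes sign near $x=0.19$ and $x=0.70$.

The closed form has two limitations. It is a statement about smeared functions at small $c/q^4$, and we have not evaluated the constant in \eqref{error}. Also, like the result of \cite{PS}, it falls as $q^{2-2\tau}$ and does not show Bjorken scaling. We do not claim a better fit to the measured structure functions.

The sum rules show that no such fit exists at small $x$. The agreement reported in \cite{TWC} does not survive once the final states are summed, whatever the value of $c$. A description of those data needs contributions beyond minimally coupled single baryons, such as Pomeron and Reggeon exchange \cite{BPST,MZ,JS}. In such a description, \eqref{F2} and \eqref{F1} supply the minimally coupled single-baryon term at large $q^2$ with no free constant.

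\begin{thebibliography}{99}
\bibitem{PS} J. Polchinski and M. J. Strassler, JHEP 05 (2003) 012, hep-th/0209211.
\bibitem{wall} A. Kehagias and K. Sfetsos, hep-th/9902125; S. S. Gubser, hep-th/9902155.
\bibitem{CR} C. Cs\'aki and M. Reece, hep-ph/0608266.
\bibitem{TWC} S. Tahery, X. Wang and X. Chen, arXiv:2111.06616.
\bibitem{JLab} V. Tvaskis et al., arXiv:1002.1669.
\bibitem{deformed} E. Folco Capossoli, M. A. Mart\'in Contreras, D. Li, A. Vega and H. Boschi-Filho, arXiv:2007.09283.
\bibitem{ED} A. da C. P. do Nascimento, H. Boschi-Filho and J. Noronha, arXiv:2505.13649.
\bibitem{CB} R. A. Costa-Silva and H. Boschi-Filho, arXiv:2611.12693.
\bibitem{GX} J.-H. Gao and B.-W. Xiao, arXiv:0904.2870.
\bibitem{BV} N. R. F. Braga and A. Vega, Eur. Phys. J. C 72 (2012) 2236.
\bibitem{MZ} K. A. Mamo and I. Zahed, arXiv:2102.00608.
\bibitem{HRS} J. Hirn, N. Rius and V. Sanz, hep-ph/0512240.
\bibitem{CDA} L. Cappiello and G. D'Ambrosio, arXiv:0912.3721.
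\bibitem{Temple} G. Temple, Proc. Roy. Soc. Lond. A 119 (1928) 276; T. Kato, J. Phys. Soc. Jpn. 4 (1949) 334.
\bibitem{GR} I. S. Gradshteyn and I. M. Ryzhik, \emph{Table of Integrals, Series, and Products}, 7th ed., Academic Press (2007).
\bibitem{CGT} J. Cheeger, M. Gromov and M. Taylor, J. Diff. Geom. 17 (1982) 15.
\bibitem{Bethe} H. Bethe, Ann. Phys. (Leipzig) 397 (1930) 325.
\bibitem{BPST} R. C. Brower, J. Polchinski, M. J. Strassler and C.-I Tan, hep-th/0603115.
\bibitem{JS} D. Jorrin and M. Schvellinger, Phys. Rev. D 106 (2022) 066024, arXiv:2207.02984.
\end{thebibliography}

\end{document}
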